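\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Babs}[1]{\Big|#1\Big|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname{osc}}

\swapnumbers \numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title[The sharp weighted bound from one decomposition]
{The sharp weighted bound from a single Calder\'on--Zygmund decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of Hyt\"onen's $A_2$ theorem,
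\begin{equation*}
  \Norm{Tf}{L^2(w)}\leq C(T)\,\Norm{w}{A_2}\Norm{f}{L^2(w)},
\end{equation*}
and of its sharp $L^p$ version, for every Calder\'on--Zygmund operator $T$ on $\R^N$. It needs no weak-type estimate for $T$, no splitting of the kernel into scales, no Whitney covering, and only one dyadic grid.

There are three steps: (i) one Calder\'on--Zygmund decomposition of $\abs{f}+\abs{g}$, arranged so that both functions can be replaced by their averages in the off-diagonal part of $\pair{g}{Tf}$; (ii) the choice of an extremal cube, in place of the construction of a sparse family; and (iii) H\"older's inequality for two weighted maximal functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a Calder\'on--Zygmund operator on $\R^N$. This means that $T$ is linear and bounded on $L^2(\R^N)$, and that for bounded, compactly supported $f$,
\begin{equation*}
  Tf(x)=\int_{\R^N}K(x,y)f(y)\ud y\qquad\text{for a.e. }x\notin\supp f,
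\end{equation*}
where $\abs{K(x,y)}\leq C\abs{x-y}^{-N}$ and, for some $\alpha\in(0,1]$,
\begin{equation}\label{eq:smooth}
  \abs{K(x+z,y)-K(x,y)}+\abs{K(x,y+z)-K(x,y)}
  \leq\frac{C\abs{z}^{\alpha}}{\abs{x-y}^{N+\alpha}}
\end{equation}
whenever $\abs{x-y}>2\abs{z}$. A weight is a locally integrable function that is positive almost everywhere. Writing $\ave{u}_E:=\abs{E}^{-1}\int_E u\ud x$, a weight $w$ belongs to the Muckenhoupt class $A_p$, $1<p<\infty$, if
\begin{equation*}
  \Norm{w}{A_p}:=\sup_{Q\text{ a cube}}\ave{w}_Q\ave{\sigma}_Q^{p-1}<\infty,
  \qquad\sigma:=w^{-1/(p-1)}.
\end{equation*}

The $A_2$ theorem of Hyt\"onen \cite{Hytonen} is the inequality
\begin{equation}\label{eq:A2}
  \Norm{Tf}{L^2(w)}\leq C(T)\,\Norm{w}{A_2}\Norm{f}{L^2(w)}.
\end{equation}
It is the case $p=2$ of the bound
\begin{equation}\label{eq:Ap}
  \Norm{Tf}{L^p(w)}\leq C_p(T)\,\Norm{w}{A_p}^{\max\{1,1/(p-1)\}}\Norm{f}{L^p(w)},
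\end{equation}
whose other cases are obtained in \cite{Hytonen} by extrapolation \cite{DGPP}. The proof has gone through the following stages.
\begin{enumerate}
  \item The linear bound was first established for individual operators, among them the maximal operator \cite{Buckley}, the Beurling transform \cite{PV}, the Hilbert transform \cite{Petermichl} and dyadic shifts \cite{LPR}.

  \item Hyt\"onen \cite{Hytonen} settled the general case by representing $T$ as an average of dyadic shifts and verifying a testing condition of P\'erez, Treil and Volberg \cite{PTV}. This approach was streamlined in \cite{HPTV}.

  \item Lerner \cite{Lerner:positive,Lerner:simple} reduced the problem to positive sparse operators, for which Cruz-Uribe, Martell and P\'erez \cite{CMP} had a proof of a few lines; see also \cite{HLP}. Conde-Alonso and Rey \cite{CR} and Lerner and Nazarov \cite{LN} made the domination pointwise.

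  \item Lacey \cite{Lacey} derived the pointwise domination by a recursion from the weak $(1,1)$ bound for maximal truncations. Lerner \cite{Lerner:pointwise} simplified the recursion, and Lerner and Ombrosi \cite{LO} showed that the weak $(1,1)$ bounds for $T$ and the Hardy--Littlewood maximal operator suffice. To my knowledge, this is the shortest existing route to \eqref{eq:A2}.

  \item Another method estimates the pairing $\pair{g}{Tf}:=\int g\,Tf\ud x$ by repeated Calder\'on--Zygmund decompositions of both functions. It was developed by Bernicot, Frey and Petermichl \cite{BFP}, Culiuc, Di Plinio and Ou \cite{CDO}, and Conde-Alonso, Culiuc, Di Plinio and Ou \cite{CCDO}. For the present class of operators, it is worked out in detail by Ballesta-Yag\"ue and Conde-Alonso \cite{BC}. In place of weak-type bounds for $T$, the proofs in \cite{BC,CCDO} use a splitting of $K$ into scales, the uniform $L^2$ boundedness of the resulting truncations, and Whitney coverings.
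\end{enumerate}

This paper gives a simpler proof of the full result.

\begin{theorem}[Hyt\"onen]\label{thm:main}
Let $T$ be a Calder\'on--Zygmund operator on $\R^N$, $N\geq1$, let $1<p<\infty$, and let $w\in A_p$. Then \eqref{eq:Ap}, which includes \eqref{eq:A2}, holds for all $f\in L^2\cap L^p(w)$. Hence $T$ extends to $L^p(w)$ with the same bound.
\end{theorem}

The idea is as follows. The Calder\'on--Zygmund decomposition of $\abs{f}+\abs{g}$ gives a partition into cubes on which both functions have bounded averages. If $I$ and $J$ are two such cubes, each outside the triple of the other, then $K$ is almost constant on $I\times J$. It therefore costs little to replace $g(x)f(y)$ there by its average, and the averaged functions are controlled by the $L^2$ bound for $T$.

The obstacle is that adjacent cubes of the partition can have very different sizes. This is usually prevented by taking Whitney cubes. Here the partition is left as it is, and a coarser one is formed from the maximal cubes among the neighbours of its members. After the local pieces of $T$ belonging to the coarser cubes are subtracted, what remains is exactly an integral over products $I\times J$ of the favourable kind. All the terms that involve a bad part of $f$ or $g$ are then estimated together, in one line (Proposition~\ref{prop:local}). This estimate is applied just once, on a cube where the desired inequality has its worst constant (Proposition~\ref{prop:extremal}).

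The new element is the proof of Proposition~\ref{prop:local}. Estimates of the same shape, and the idea of decomposing both functions, are found in the papers of item (5), of which \cite{BC,CCDO} are the closest. The local pieces $1_QT(1_{3Q}f)$ are those of Lerner \cite{Lerner:pointwise}. The extremal cube is a form of induction on the number of scales, which is used for sparse bounds in \cite{BRS}. The weighted computation adapts that of \cite{CMP}, and for $p\neq2$ that of Moen \cite{Moen}. Its organisation around the integral of a single majorant follows \cite{Lerner:positive,Lerner:onesided}. None of the results of these papers is assumed below.

\section{Preliminaries}

\subsection{Notational conventions}
Cubes are half-open, with sides parallel to the axes. A cube $Q$ has sidelength $\ell(Q)$ and centre $c_Q$, and $aQ$ is the concentric cube of sidelength $a\ell(Q)$. For a weight $\mu$, let $\mu(E):=\int_E\mu\ud x$. Constants implied by $\lesssim$ depend only on $N$, $p$, the kernel constants and the $L^2$ norm of $T$.

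\subsection{Dyadic cubes and cells}
Fix a cube $Q_0=x_0+[0,\ell_0)^N$ and an integer $n\geq0$. The \emph{dyadic cubes} are
\begin{equation*}
  x_0+2^{-k}\ell_0\big([0,1)^N+m\big),\qquad 0\leq k\leq n,\quad m\in\mathbb{Z}^N.
\end{equation*}
The smallest ones, with $k=n$, are called \emph{cells}. Let $\mathscr{D}$ be the finite collection of dyadic cubes contained in $Q_0$. A \emph{step function} is a function that is constant on each cell and vanishes outside $Q_0$.

The \emph{neighbours} of a dyadic cube $I$ are the $3^N$ dyadic cubes of sidelength $\ell(I)$ that tile $3I$. They include $I$ itself, and being neighbours is a symmetric relation. Two cubes $I,J$ of any sizes are \emph{separated} if
\begin{equation*}
  I\cap3J=J\cap3I=\varnothing.
\end{equation*}
Dyadic cubes of equal size are either neighbours or separated. Since $I'\subseteq I$ implies $3I'\subseteq3I$, subcubes of separated cubes are separated.

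\subsection{Two estimates for the operator}
For a cube $Q$ and bounded $u,v$, let
\begin{equation*}
  \Lambda_Q(u,v):=\int_Q v\,T(1_{3Q}u)\ud x.
\end{equation*}
The $L^2$ boundedness of $T$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:bounded}
  \abs{\Lambda_Q(u,v)}\lesssim\abs{Q}\,\Norm{u}{L^\infty(3Q)}\Norm{v}{L^\infty(Q)}.
\end{equation}
The kernel estimates enter only through the following form of the classical bound for the Marcinkiewicz integral. For separated cubes $I,J$, let
\begin{equation*}
  \osc(I,J):=\sup_{x\in I,\,y\in J}\abs{K(x,y)-K(c_I,c_J)}.
\end{equation*}

\begin{lemma}\label{lem:kernel}
Every finite collection $\mathscr{L}$ of disjoint cubes satisfies
\begin{equation*}
  \sum_{\substack{I,J\in\mathscr{L}\\ \textup{separated}}}\abs{I}\abs{J}\osc(I,J)
  \lesssim\sum_{I\in\mathscr{L}}\abs{I}.
\end{equation*}
\end{lemma}

\begin{proof}
If $I,J$ are separated, then $d:=\dist(I,J)\geq\ell:=\max\{\ell(I),\ell(J)\}$, so $\abs{x-y}$ is comparable to $d$ on $I\times J$. Moreover, $\osc(I,J)\lesssim\ell^\alpha d^{-N-\alpha}$. This follows from \eqref{eq:smooth}, applied in one variable at a time, if $d>\sqrt{N}\ell$, and from the size estimate for $K$ otherwise. Thus
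\begin{equation*}
  \abs{I}\abs{J}\osc(I,J)\lesssim
  \int_I\int_J\frac{\ell(I)^\alpha+\ell(J)^\alpha}{\abs{x-y}^{N+\alpha}}\ud y\ud x.
\end{equation*}
By symmetry and disjointness, the right sides add up to at most
\begin{equation*}
  2\sum_{I\in\mathscr{L}}\int_I\int_{\R^N\setminus3I}
  \frac{\ell(I)^\alpha}{\abs{x-y}^{N+\alpha}}\ud y\ud x
  \lesssim\sum_{I\in\mathscr{L}}\abs{I}.\qedhere
\end{equation*}
\end{proof}

\subsection{A weighted maximal function}
For a weight $\mu$, let
\begin{equation*}
  M_\mu u(x):=\max_{Q\in\mathscr{D}}\frac{1_Q(x)}{\mu(5Q)}\int_{3Q}\abs{u}\,\mu\ud y.
\end{equation*}
Enlarging the cube in the denominator is a device of Nazarov, Treil and Volberg \cite{NTV}. It makes the usual proof of the maximal theorem work uniformly in $\mu$.

\begin{lemma}\label{lem:max}
For $1<q<\infty$ and $q'=q/(q-1)$,
\begin{equation*}
  \Norm{M_\mu u}{L^q(\mu)}\leq2(q')^{1/q}\Norm{u}{L^q(\mu)}.
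\end{equation*}
\end{lemma}

\begin{proof}
Go through the cubes $Q\in\mathscr{D}$ with $\int_{3Q}\abs{u}\mu>t\mu(5Q)$ in order of decreasing size, and keep a cube if its triple misses the triples of those already kept. A discarded cube lies in a dyadic cube that shares a neighbour with some kept $Q$, and hence it lies in $5Q$. Therefore
\begin{equation*}
  \mu(\{M_\mu u>t\})\leq\sum_{Q\text{ kept}}\mu(5Q)\leq\frac1t\int\abs{u}\,\mu\ud x.
\end{equation*}
As $M_\mu u\leq t+M_\mu(u1_{\{\abs{u}>t\}})$, it follows that $\mu(\{M_\mu u>2t\})\leq t^{-1}\int_{\{\abs{u}>t\}}\abs{u}\mu$. Multiply by $qt^{q-1}$ and integrate over $t>0$.
\end{proof}

\section{The main estimate}

The goal of this section is to show that $\Lambda_Q(f,g)$ is accounted for, up to a product of averages, by subcubes that fill at most half of $Q$. No weights are involved.

\begin{proposition}\label{prop:local}
Let $f,g$ be step functions and $Q\in\mathscr{D}$. There is a collection $\mathscr{P}$ of disjoint dyadic subcubes of $Q$ such that $\sum_{P\in\mathscr{P}}\abs{P}\leq\frac12\abs{Q}$ and
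\begin{equation*}
  \Babs{\Lambda_Q(f,g)-\sum_{P\in\mathscr{P}}\Lambda_P(f,g)}
  \leq C_0\abs{Q}\,\ave{\abs{f}}_{3Q}\ave{\abs{g}}_{3Q},
\end{equation*}
where $C_0$ depends only on $N$, the kernel constants and the $L^2$ norm of $T$.
\end{proposition}

If either average is zero, the empty collection will do. Otherwise, normalise both averages to be $1$. Then $h:=\abs{f}+\abs{g}$ satisfies $\int_{3Q}h=2\cdot3^N\abs{Q}$.

\subsection{Two partitions}
Call a dyadic cube $L$ \emph{heavy} if $\ave{h}_L>A:=4\cdot9^N$. No neighbour of $Q$ is heavy. Subdivide each neighbour of $Q$ dyadically, stopping at heavy cubes and at cells. The result is a partition $\mathscr{L}$ of $3Q$. A heavy member of $\mathscr{L}$ has a parent that is not heavy, and so
\begin{equation}\label{eq:CZ}
  \ave{h}_L\leq2^NA\quad\text{for all }L\in\mathscr{L}.
\end{equation}

Next, let $\mathscr{R}$ consist of the maximal dyadic subcubes of $Q$ that have a neighbour in $\mathscr{L}$. Each $L\in\mathscr{L}$ inside $Q$ is its own neighbour, and hence lies in a member of $\mathscr{R}$. Thus $\mathscr{R}$ is a partition of $Q$, and each of its members is a union of cubes of $\mathscr{L}$.

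Let $\mathscr{P}$ consist of the members of $\mathscr{R}$ that are not cells. Each of them is a neighbour of some $L\in\mathscr{L}$ that is not a cell, and is therefore heavy. Hence
\begin{equation*}
  \sum_{P\in\mathscr{P}}\abs{P}
  \leq3^N\sum_{L\in\mathscr{L}\text{ heavy}}\abs{L}
  \leq\frac{3^N}{A}\int_{3Q}h\ud x=\frac12\abs{Q}.
\end{equation*}

\begin{lemma}\label{lem:geometry}
If $R\in\mathscr{R}$ and $L\in\mathscr{L}$ are not separated, then $\ell(L)\leq\ell(R)$ and $L\subseteq3R$.
\end{lemma}

\begin{proof}
Let $R'\supseteq R$ and $L'\supseteq L$ be the dyadic cubes of sidelength $\max\{\ell(R),\ell(L)\}$. They are not separated, so they are neighbours. Also $R'\subseteq Q$, since $\ell(L)\leq\ell(Q)$. If $\ell(L)>\ell(R)$, then $R'\supsetneq R$ has the neighbour $L'=L\in\mathscr{L}$, contrary to the maximality of $R$. Hence $R'=R$ and $L\subseteq L'\subseteq3R$.
\end{proof}

\subsection{Replacing the functions by their averages}
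For bounded $u,v$, the kernel representation gives
\begin{align*}
  B(u,v)&:=\Lambda_Q(u,v)-\sum_{R\in\mathscr{R}}\Lambda_R(u,v)\\
  &\phantom{:}=\sum_{R\in\mathscr{R}}\int_R\int_{3Q\setminus3R}K(x,y)\,v(x)u(y)\ud y\ud x.
\end{align*}
By Lemma~\ref{lem:geometry}, the set $3Q\setminus3R$ is the union of those cubes of $\mathscr{L}$ that are separated from $R$. As $R$ is also a union of cubes of $\mathscr{L}$, \emph{the whole domain of integration is a disjoint union of products $I\times J$ of separated cubes $I,J\in\mathscr{L}$.}

Let
\begin{equation*}
  \tilde f:=\sum_{L\in\mathscr{L}}\ave{f}_L1_L,\qquad
  \tilde g:=\sum_{L\in\mathscr{L}}\ave{g}_L1_L.
\end{equation*}
On each product $I\times J$, the function $g(x)f(y)-\tilde g(x)\tilde f(y)$ has integral zero, and by \eqref{eq:CZ} its $L^1$ norm is $\lesssim\abs{I}\abs{J}$. Subtracting the constant $K(c_I,c_J)$ from the kernel on $I\times J$ and using Lemma~\ref{lem:kernel} gives
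\begin{equation*}
  \abs{B(f,g)-B(\tilde f,\tilde g)}
  \lesssim\sum_{\substack{I,J\in\mathscr{L}\\ \text{separated}}}\abs{I}\abs{J}\osc(I,J)
  \lesssim\abs{Q}.
\end{equation*}
The functions $\tilde f$ and $\tilde g$ are bounded by $2^NA$. So \eqref{eq:bounded}, applied to each term in the definition of $B$, gives
\begin{equation*}
  \abs{B(\tilde f,\tilde g)}\lesssim\abs{Q}+\sum_{R\in\mathscr{R}}\abs{R}=2\abs{Q}.
\end{equation*}

Finally, suppose that $R\in\mathscr{R}$ is a cell. By Lemma~\ref{lem:geometry}, every $L\in\mathscr{L}$ that meets $3R$ is a cell too. Since $h$ is constant on cells, \eqref{eq:CZ} says that $h\leq2^NA$ on $3R$, and \eqref{eq:bounded} gives $\abs{\Lambda_R(f,g)}\lesssim\abs{R}$. Altogether,
\begin{equation*}
  \Babs{\Lambda_Q(f,g)-\sum_{P\in\mathscr{P}}\Lambda_P(f,g)}
  \leq\abs{B(f,g)}+\sum_{R\in\mathscr{R}\setminus\mathscr{P}}\abs{\Lambda_R(f,g)}
  \lesssim\abs{Q},
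\end{equation*}
and Proposition~\ref{prop:local} is proved.\qed

\section{The weighted bounds}

\subsection{An extremal cube}
One application of the main estimate shows that $\pair{g}{Tf}$ is controlled by any function that majorises the products of averages.

\begin{proposition}\label{prop:extremal}
Let $f,g$ be step functions. Suppose that $H\in L^1(Q_0)$ is positive almost everywhere, and that
\begin{equation}\label{eq:majorant}
  \ave{\abs{f}}_{3Q}\ave{\abs{g}}_{3Q}\leq\ave{H}_E
\end{equation}
for all $Q\in\mathscr{D}$ and all measurable $E\subseteq Q$ with $\abs{E}\geq\frac12\abs{Q}$. Then
\begin{equation*}
  \abs{\pair{g}{Tf}}\leq2C_0\int_{Q_0}H\ud x.
\end{equation*}
\end{proposition}

\begin{proof}
Let $\kappa$ be the largest of the finitely many ratios $\abs{\Lambda_Q(f,g)}/\int_QH$, $Q\in\mathscr{D}$, and let $Q$ attain it. Take $\mathscr{P}$ from Proposition~\ref{prop:local}, and let $E:=Q\setminus\bigcup_{P\in\mathscr{P}}P$. Then $\abs{E}\geq\frac12\abs{Q}$, and
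\begin{align*}
  \kappa\int_QH=\abs{\Lambda_Q(f,g)}
  &\leq C_0\abs{Q}\ave{H}_E+\sum_{P\in\mathscr{P}}\abs{\Lambda_P(f,g)}\\
  &\leq2C_0\int_EH+\kappa\int_{Q\setminus E}H.
\end{align*}
Hence $\kappa\int_EH\leq2C_0\int_EH$, that is, $\kappa\leq2C_0$. Since $\pair{g}{Tf}=\Lambda_{Q_0}(f,g)$, the claim follows.
\end{proof}

Now let $w\in A_p$ and $\sigma=w^{-1/(p-1)}$. The next goal is the dual form of \eqref{eq:Ap},
\begin{equation}\label{eq:dual}
  \abs{\pair{g}{Tf}}\lesssim
  \Norm{w}{A_p}^{\max\{1,1/(p-1)\}}\Norm{f}{L^p(w)}\Norm{g}{L^{p'}(\sigma)},
\end{equation}
for step functions $f,g$, neither identically zero. The function
\begin{equation*}
  \Phi:=M_\sigma(f/\sigma)\cdot M_w(g/w)
\end{equation*}
is positive on $Q_0$, and by the definition of the maximal functions,
\begin{equation}\label{eq:Phi}
  \ave{\abs{f}}_{3Q}\ave{\abs{g}}_{3Q}
  \leq(5/3)^{2N}\ave{\sigma}_{5Q}\ave{w}_{5Q}\,\min_Q\Phi,\qquad Q\in\mathscr{D}.
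\end{equation}
Since $\sigma^{2-p}=\sigma^{1/p}w^{1/p'}$, H\"older's inequality and Lemma~\ref{lem:max} give
\begin{equation}\label{eq:Holder}
\begin{split}
  \int_{Q_0}\Phi\,\sigma^{2-p}\ud x
  &\leq\Norm{M_\sigma(f/\sigma)}{L^p(\sigma)}\Norm{M_w(g/w)}{L^{p'}(w)}\\
  &\lesssim\Norm{f/\sigma}{L^p(\sigma)}\Norm{g/w}{L^{p'}(w)}
  =\Norm{f}{L^p(w)}\Norm{g}{L^{p'}(\sigma)}.
\end{split}
\end{equation}

\subsection{The case $p=2$}
By \eqref{eq:Phi}, the function $H:=(5/3)^{2N}\Norm{w}{A_2}\Phi$ satisfies \eqref{eq:majorant}. Proposition~\ref{prop:extremal} and \eqref{eq:Holder} now give \eqref{eq:dual}.

\subsection{The other exponents}
Let $p>2$, and let $E\subseteq Q$ with $\abs{E}\geq\frac12\abs{Q}$. Then $\ave{\sigma}_E\leq2\cdot5^N\ave{\sigma}_{5Q}$. As $t\mapsto t^{2-p}$ is decreasing and convex,
\begin{equation*}
  \ave{\sigma}_{5Q}\ave{w}_{5Q}
  \leq\Norm{w}{A_p}\ave{\sigma}_{5Q}^{2-p}
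  \lesssim\Norm{w}{A_p}\ave{\sigma}_E^{2-p}
  \leq\Norm{w}{A_p}\ave{\sigma^{2-p}}_E.
\end{equation*}
Together with \eqref{eq:Phi}, this shows that $H:=C_{N,p}\Norm{w}{A_p}\Phi\,\sigma^{2-p}$ satisfies \eqref{eq:majorant}, and \eqref{eq:dual} follows as before.

For $p<2$, note that \eqref{eq:majorant} is symmetric in $f$ and $g$. So $H$ can be constructed in the same way from $(g,f,p',\sigma)$ in place of $(f,g,p,w)$. This gives \eqref{eq:dual}, because $\Norm{\sigma}{A_{p'}}=\Norm{w}{A_p}^{1/(p-1)}$.

\subsection{Conclusion of the proof}
The constant in \eqref{eq:dual} does not depend on $Q_0$ or $n$. Given bounded, compactly supported $f$ and $g$, choose $Q_0$ to contain their supports. Their averages over the cells are step functions that converge boundedly and almost everywhere as $n\to\infty$, and hence in $L^2$, $L^p(w)$ and $L^{p'}(\sigma)$. Thus \eqref{eq:dual} holds for all such $f$ and $g$, and the supremum over $g$ gives \eqref{eq:Ap} for bounded, compactly supported $f$.

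For $f\in L^2\cap L^p(w)$, apply this to $f_k:=f1_{\{\abs{x}\leq k,\,\abs{f}\leq k\}}$. Since $Tf_k\to Tf$ in $L^2$, a subsequence converges almost everywhere, and Fatou's lemma completes the proof of Theorem~\ref{thm:main}.\qed

\section{Discussion}

\subsection{What has become simpler?}
Starting from the definition of $T$, the proof of \eqref{eq:A2} through Lerner and Ombrosi \cite[Section~2]{LO} has these steps:
\begin{enumerate}
  \item[(a)] the weak $(1,1)$ bound for $T$, by a Calder\'on--Zygmund decomposition and a kernel estimate;
  \item[(b)] a second kernel estimate, which bounds the oscillation of the far part of $Tf$ by the Hardy--Littlewood maximal function $Mf$;
  \item[(c)] a second Calder\'on--Zygmund decomposition, applied to the indicator of a set where $Tf$ or $Mf$ is large;
  \item[(d)] another use of (a) in each resulting cube, to find a point where both $Tf$ and its local part are controlled;
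  \item[(e)] an infinite iteration, which produces a sparse family;
  \item[(f)] the weighted bound for sparse operators, using either several dyadic grids or the centred maximal theorem for general measures \cite{Lerner:pointwise}.
\end{enumerate}
Proposition~\ref{prop:local} replaces (a)--(d), and its proof uses only the ingredients of (a): one decomposition, the triples of the selected cubes, the $L^2$ bound for the good parts, and one integral of the kernel. Proposition~\ref{prop:extremal} replaces (e). The computation behind (f) remains, with the elementary Lemma~\ref{lem:max} as its only input.

Compared with \cite{BC,CCDO}, the kernel is never split into scales, so the boundedness of truncated operators is not needed. There is no Whitney covering, and the good--bad, bad--good and bad--bad terms do not have to be treated separately.

The pointwise methods do prove more than Theorem~\ref{thm:main}. The argument above gives neither a pointwise bound for $Tf$ nor an estimate for the maximal truncations.

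\subsection{Extensions}
Two known refinements come from the same proof. First, the right side of \eqref{eq:smooth} may be replaced by $\omega(\abs{z}/\abs{x-y})\abs{x-y}^{-N}$, where $\omega:[0,\infty)\to[0,\infty)$ is nondecreasing and $\int_0^1\omega(t)\ud t/t<\infty$, as in \cite{Lacey}. Only the proof of Lemma~\ref{lem:kernel} is affected. There the factor $t^\alpha$, with $t=\ell(I)/\abs{x-y}$ or $t=\ell(J)/\abs{x-y}$, becomes $t+\omega(C_Nt)$, and the last integral still converges.

Second, one may apply Proposition~\ref{prop:local} to $Q_0$, then to every cube that it produces, and so on. The process ends after finitely many steps and gives, for step functions,
\begin{equation*}
  \abs{\pair{g}{Tf}}\leq C_0\sum_{Q\in\mathscr{S}}\abs{Q}\,\ave{\abs{f}}_{3Q}\ave{\abs{g}}_{3Q},
\end{equation*}
where the cubes $Q\in\mathscr{S}$ have disjoint subsets of measure at least $\frac12\abs{Q}$. This is the usual sparse bound for the bilinear form. As in \cite{BC,CCDO}, the family $\mathscr{S}$ depends on $f$ and $g$ but not on $T$.

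\end{document}
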